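\documentclass[prd,preprint,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\as}{\alpha_s}
\newcommand{\ah}{\hat\alpha_s}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\U}{{\cal U}}
\newcommand{\T}{\bm{T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Open charm production in fixed-target kinematics:\\
$k_T$-factorization with large-$x$ resummation and NLO accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study open charm production in the $k_T$-factorization approach when the
target parton carries a large momentum fraction, as in the LHCb fixed-target
mode. We show that the usual leading-order scheme misses a leading large-$x$
logarithm of QCD, and that changing the unintegrated parton density does not
cure this. The tree-level $2\to2+3+4$ scheme depends double-logarithmically on
its minijet regulator. We construct a scheme without these defects. It uses the
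Martin-Ryskin-Watt densities at two different scales and a colour-evolved
off-shell amplitude. After matching it is accurate to next-to-leading order for
all infrared-safe charm-quark observables. It also contains the three highest
towers of large-$x$ logarithms of the pair cross section, whether one or both
momentum fractions approach unity, and the two highest towers at the backward
edge of the single-charm spectrum. At that edge gluon fusion is enhanced by
$\exp[(C_A-C_F)(\as/\pi)\ln^2(1-x_F)]$. All results are analytic.
\end{abstract}

\maketitle

\section{Introduction}

Charm production is calculable in perturbative QCD, but the quark is light and
the radiative corrections are large. A prediction is therefore only as reliable
as its control of higher orders. In the $k_T$-factorization approach
\cite{kT} a part of them is carried by unintegrated parton distribution functions
(uPDFs). The approach was designed for small momentum fractions $x$.

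The LHCb fixed-target programme probes a different region, in which the target
parton has a large $x$. In $p+{}^4\mathrm{He}$ collisions at $\sqrt s=86.6$ GeV
the measured $D^0+\overline{D^0}$ cross section is
$80.8\pm2.2\pm6.3~\mu$b per nucleon \cite{LHCb}. Maciu{\l}a \cite{Maciula}
analysed these data in two schemes. The leading-order $2\to2$ scheme gave
$102~\mu$b with a CCFM uPDF and $32~\mu$b with the Martin-Ryskin-Watt (MRW) one.
The tree-level $2\to2+3+4$ scheme \cite{MS,KNS}, which needs a minijet regulator
$p_{T0}$, gave $78~\mu$b with the Parton-Branching (PB) uPDF and $59~\mu$b with
the Kimber-Martin-Ryskin (KMR) one. Leading-order $k_T$-factorization has since
served as the background in an intrinsic-charm analysis of the same data
\cite{IC}. Next-to-leading order (NLO) versions of high-energy factorization are
being developed \cite{NLOkT}, but they address small $x$.

At large $x$ the dominant corrections are threshold logarithms \cite{SCT}. For
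heavy quarks they have been resummed in collinear factorization, up to
next-to-next-to-leading logarithms, when both momentum fractions are large
\cite{KS,BCMN,Ahrens}. A fixed-target experiment is closer to the limit in which
only one of them is large. That limit has been worked out for colour-singlet
final states \cite{LMT,single}. Threshold logarithms have also been combined with
transverse-momentum resummation \cite{joint} and with parton showers \cite{NagySoper}.

Here we determine which large-$x$ logarithms the schemes of Ref.~\cite{Maciula}
contain, and we replace them by a scheme which has the correct ones and is
accurate to NLO. For this purpose we extend the one-sided threshold resummation
to heavy-quark pairs and to the backward edge of the charm spectrum. To our
knowledge neither these extensions nor a $k_T$-factorization formula of this
accuracy have been given before. We make no numerical comparison with the data.

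\section{Details of the calculation}

\subsection{Cross section for charm quark production}

\subsubsection{The standard leading-order scheme}

We label the incoming partons by $1,2$, with parton 2 taken from the target, and
the $c$ and $\bar c$ quarks of mass $m$ by $3,4$. With $p^\pm=p^0\pm p^3$ and
$q=p_3+p_4$ we define
\begin{equation}
x_1=\frac{q^+}{\sqrt s},\qquad x_2=\frac{q^-}{\sqrt s},\qquad
z=\frac{p_3^-}{q^-},\qquad Q^2=x_1x_2s .
\end{equation}
These are observables at any order. Every event determines a Born configuration
with transverse mass, rapidity separation and quark velocity
\begin{equation}
m_T^2=z(1-z)Q^2,\qquad \Delta y=\Big|\ln\frac{z}{1-z}\Big|,\qquad
v=\sqrt{1-4m^2/Q^2},
\end{equation}
because $z(1-z)Q^2=(1-z)m_{T3}^2+z\,m_{T4}^2\ge m^2$.

We study $W=d\sigma/(d\ln x_1\,d\ln x_2\,dz)$. For a channel $ab=gg$, $q\bar q$
or $\bar qq$ the standard formula \cite{kT,Maciula} reads
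\begin{equation}\label{std}
W_{\rm std}=\frac{1}{16\pi Q^2}\int dk_1^2\,dk_2^2\;
\F_a(x_1,k_1^2,\mu)\,\F_b(x_2,k_2^2,\mu)\,\big\langle|\M^*|^2\big\rangle .
\end{equation}
Here $k_i$ are the parton transverse momenta and $\M^*$ is the gauge-invariant
off-shell tree amplitude, with couplings $\as(m_T)$. The brackets denote the
usual spin and colour sums and averages and the average over azimuths. They
vanish below the pair threshold. At $k_i\to0$ they give the on-shell result
$\langle|\M_0|^2\rangle$.

\subsubsection{A new scheme with two scales and colour evolution}

Let $\eps_i=1-x_i$ and $\ell_i=-\ln\eps_i$. We introduce the scales
\begin{equation}\label{scales}
\mu_1=Q\sqrt{\eps_2/\eps_1},\qquad \mu_2=Q\sqrt{\eps_1/\eps_2},\qquad
\mu_s=Q\sqrt{\eps_1\eps_2}.
\end{equation}
In an angular-ordered uPDF the scale limits the rapidity of the emissions. The
choice (\ref{scales}) puts the boundary between the two uPDFs at the rapidity
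$y_X=\frac12\ln(\eps_1/\eps_2)$ relative to the pair. Up to a bounded shift this
is the rapidity of the unobserved hadronic system. The proposed cross section is
\begin{equation}\label{new}
W_{\rm new}=\frac{R}{16\pi Q^2}\int dk_1^2\,dk_2^2\;
\F_a(x_1,k_1^2,\mu_1)\,\F_b(x_2,k_2^2,\mu_2)\,\big\langle|\U\M^*|^2\big\rangle ,
\end{equation}
where $\F$ is the MRW uPDF of Sec.~\ref{sec:updf}. In terms of its Sudakov factor
$T_a$,
\begin{equation}\label{R}
R=\frac{S}{T_a(\mu_s,\mu_1)\,T_b(\mu_s,\mu_2)},\qquad
\ln S=-\int_{\mu_s^2}^{m_T^2}\frac{d\kappa^2}{\kappa^2}
\Big[\frac{2C_a\ah(\kappa)}{\pi}\ln\frac Q\kappa-\frac{B_a\as(\kappa)}{\pi}\Big],
\end{equation}
with $S=1$ for $\mu_s>m_T$. The constants are $C_g=C_A$, $C_q=C_F$,
$B_g=11C_A/6-n_f/3$ and $B_q=3C_F/2$. The coupling $\ah=\as(1+K\as/2\pi)$, with
$K=C_A(67/18-\pi^2/6)-5n_f/9$, includes the two-loop soft term \cite{CMW}.

The matrix $\U$ acts on colour. Let $\T_i$ be the colour charges and
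$\T_s=\T_3+\T_4$. Let $\T_t=\T_2+\T_3$ for $z>1/2$ and $\T_t=\T_2+\T_4$ for
$z<1/2$. Then
\begin{equation}\label{U}
\U=\mathrm{P}\exp\Big\{-\int_{\kappa_-}^{m_T}\frac{d\kappa}{\kappa}
\frac{\as(\kappa)}{\pi}\big[\Gamma_0+(\T_t^2-C_a)\,Y(\kappa)\big]\Big\},
\end{equation}
with lower scales ordered to the left, and
\begin{align}
\Gamma_0&=\T_s^2\ln\frac{m_T}{m}+\Big(C_F-\frac{\T_s^2}{2}\Big)
\Big[\frac{1+v^2}{2v}\Big(\ln\frac{1+v}{1-v}-i\pi\Big)-\Delta y\Big]
+\frac{i\pi}{2}\T_s^2-C_F ,\label{G0}\\
Y(\kappa)&=\min\Big\{\Delta y,\ \ln_+\frac{\kappa}{\kappa_1}
+\ln_+\frac{\kappa}{\kappa_2}\Big\},\qquad
\kappa_i=Q\eps_i\,e^{-\Delta y/2}=\frac{m_T\,\eps_i}{\max(z,1-z)} .\label{Y}
\end{align}
Here $\ln_+u=\max(0,\ln u)$ and $\kappa_-=\min(\kappa_1,\kappa_2)$. We set
$\U=1$ for $\kappa_->m_T$.

All weights in Eq.~(\ref{new}) are non-negative and only $2\to2$ amplitudes
occur. For $x_{1,2}\to0$ at fixed $z$ we have $\mu_{1,2}\to Q$, $R\to1$ and
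$\U=1$. At small $x$ the new formula thus reduces to Eq.~(\ref{std}) with $\mu=Q$.

\subsection{Unintegrated parton distribution functions}\label{sec:updf}

Let $f_a(x,\kappa)$ be the collinear momentum densities, evolved at NLO and set to
zero for $x>1$. Let $P_{ab}$ be the unregularized one-loop splitting functions.
We use the integral form of the MRW uPDF \cite{KMR},
\begin{align}
k^2\F_a(x,k^2,\mu)&=T_a(k,\mu)\,\frac{\ah(k)}{2\pi}\sum_b\int_0^{1-\Delta(k)}
d\zeta\,P_{ab}(\zeta)\,f_b(x/\zeta,k),\qquad \Delta(k)=\frac{k}{k+\mu},\label{F}\\
\ln T_a(k,\mu)&=-\int_{k^2}^{\mu^2}\frac{d\kappa^2}{\kappa^2}\frac{\ah(\kappa)}{2\pi}
\sum_b\int_0^{1-\Delta(\kappa)}d\zeta\,\zeta P_{ba}(\zeta),
\end{align}
with $T_a=1$ for $k>\mu$. The cutoff is applied to all splittings. Equation
(\ref{F}) is used above $\mu_0\sim1$ GeV. Below $\mu_0$ the coupling is frozen and
$\F_a$ is any non-negative function with integral $T_a(\mu_0,\mu)f_a(x,\mu_0)$.
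The original KMR model has $\Delta=k/\mu$.

The integral of Eq.~(\ref{F}) over $k^2$ is known to differ from $f_a(x,\mu)$
\cite{GS}, and exactly normalized variants have been built \cite{NS}. We keep the
mismatch, since at large $x$ it turns out to be the threshold enhancement. The PB
uPDFs \cite{PB} are exactly normalized.

\subsection{Open charm meson production}

The light-cone fraction of the target momentum carried by the charm quark is
\begin{equation}
x_F=p_3^-/\sqrt s=m_{T3}\,e^{-y_3}/\sqrt s=z\,x_2 .
\end{equation}
Its distribution is therefore an integral of $W$. Meson spectra follow by
convolution with a fragmentation function, as in Ref.~\cite{Maciula}. Near the
kinematic boundary this function should rescale $p_3^-$, so that the boundary is
respected. We do not improve the hadronization model, and all statements on
accuracy below refer to the charm quark.

\section{Analytical results}

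We keep $m_T/m>1$ fixed and $x_i\ge x_{\min}>0$, so that small-$x$ logarithms are
not counted as large. We consider two limits:
\begin{itemize}
\item[(A)] $z$ is fixed, and one or both of $x_1,x_2$ tend to 1 at any relative rate;
\item[(B)] $x_1$ is fixed, and $x_2,z\to1$ with $1-z\sim\eps_2$. This is the
backward edge $x_F\to1$ of the charm spectrum. Here $Q\gg m_T\sim\mu_s$.
\end{itemize}
By $L$ we denote the largest of $\ell_1$, $\ell_2$ and $\ln(m_T/\mu_0)$. We let
$\as\equiv\as(m_T)\to0$ with $\as L$ bounded and $\as(\mu_0)/\as$ bounded. In
limit (B) we also keep $\as L^2$ bounded. Powers of $\mu_0/\mu_s$ and
$\mu_0/\kappa_-$ are dropped. The $j$-th tower consists of the terms
$\as^nL^{2n+1-j}$, for all $n$, relative to the Born cross section.

With $C$ a generic constant and some $\eta>0$, we assume that the positive
densities obey
\begin{equation}\label{H}
\Big|\frac{f_a(x/\zeta)}{f_a(x)}-1\Big|\le C\,\frac{1-\zeta}{1-x},\qquad
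\frac{f_b(x/\zeta)}{f_a(x)}\le\frac{C}{(1-x)^{1-\eta}}\quad(b\ne a,\ P_{ab}\neq0)
\end{equation}
at all scales. Their logarithmic scale derivatives are assumed to obey the same
bounds with an extra factor $\as$. This is the behaviour of densities
$\sim(1-x)^{\beta_a}$ with $\beta_a\ge1$ and $|\beta_a-\beta_b|<1$. The second
bound is the usual leading-power assumption that flavour-changing splittings are
suppressed on a leg with $x\to1$. If it fails, those terms are included here
through NLO but are not guaranteed to be resummed.

\subsection{The MRW uPDF at large $x$}\label{sec:lemma}

Let $k_s=(1-x)\mu$ and $\phi(k)=T_a(k,\mu)f_a(x,k)$. We first prove that, for
any function with $|h(k)-1|\le Ck/k_s$,
\begin{equation}\label{lemma}
\int dk^2\,\F_a(x,k^2,\mu)\,h(k)=T_a(k_s,\mu)\,f_a(x,k_s)\,[1+O(\as)],
\end{equation}
uniformly for $x_{\min}\le x<1$.

For $\mu_0<k<\mu$ the DGLAP equation gives
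\begin{equation}\label{id}
\frac{d\phi}{d\ln k^2}=k^2\F_a-\rho\,\phi,\qquad
\rho=\frac{\ah}{2\pi}\sum_b\int_{1-\Delta}^1d\zeta
\Big[\zeta P_{ba}-P_{ab}\frac{f_b(x/\zeta,k)}{f_a(x,k)}\Big]+O(\as^2).
\end{equation}
This rearrangement is due to Ref.~\cite{NS}. The $O(\as^2)$ term comes from the
two-loop kernel with its $1/(1-\zeta)$ singularity removed by $\ah$, and it is
bounded by Eq.~(\ref{H}). By the same equation the integrand of $\rho$ is at most
$C/(1-x)$. Since $k/2\mu\le\Delta\le k/\mu$ for $k\le\mu$, we obtain
\begin{equation}\label{bounds}
|\rho|\le C\Big(\as\frac{k}{k_s}+\as^2\Big),\qquad
0\le k^2\F_a\le C\as\,\phi(k)\Big(1+\ln_+\frac{k_s}{k}\Big).
\end{equation}
The second bound holds also for $k>\mu$. We now treat the regions below and above
$k_s$ in turn.

Below $k_s$ we have $\int|\rho|\,d\ln k^2\le C(\as+\as^2L)=O(\as)$. Since
$\F_a\ge0$, Eq.~(\ref{id}) then implies $\phi(k)\le\phi(k_s)[1+O(\as)]$.
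Integrating Eq.~(\ref{id}) from $\mu_0$ and adding the region $k<\mu_0$ gives
\begin{equation}
\int_0^{k_s^2}dk^2\,\F_a=\phi(k_s)+\int_{\mu_0^2}^{k_s^2}\frac{dk^2}{k^2}\,\rho\,\phi
=\phi(k_s)[1+O(\as)].
\end{equation}
The second bound in Eq.~(\ref{bounds}) gives
$\int_0^{k_s^2}dk^2\,\F_a\,k/k_s\le C\as\phi(k_s)$, so replacing $h$ by 1 costs
$O(\as)$.

Above $k_s$, the uPDF vanishes once $1-\Delta<x$, that is for $k>k_s/x$. The
remaining interval has bounded length in $\ln k$. On it
$d\ln\phi/d\ln k^2=O(\as)$, by Eqs.~(\ref{id}) and (\ref{bounds}) if $k<\mu$, and
by the DGLAP equation if $k>\mu$, which requires $x<1/2$. Its contribution is
therefore $O(\as)\phi(k_s)$. This proves Eq.~(\ref{lemma}). The proof also covers
the KMR cutoff, for which there is no support above $k_s$.

At fixed coupling and double-logarithmic accuracy, with $a=C_A\as/\pi$, the gluon
has
\begin{equation}\label{DL}
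T_g(k,\mu)=e^{-a\ln^2(\mu/k)},\qquad
f_g(x,k)=f_g(x,\mu)\,e^{2a\ell\ln(\mu/k)},\qquad \ell=-\ln(1-x).
\end{equation}
Hence the integral of the MRW gluon is $f_g(x,\mu)\,e^{a\ell^2}$.

\subsection{The QCD cross section in the two limits}\label{sec:qcd}

We now derive the result that a $k_T$-factorization scheme has to reproduce,
\begin{equation}\label{ref}
W_{\rm ref}=\frac{S}{16\pi Q^2}\,f_a(x_1,\mu_s)\,f_b(x_2,\mu_s)\,
\big\langle|\U\M_0|^2\big\rangle .
\end{equation}

\subsubsection{Virtual corrections}

The infrared-subtracted amplitude obeys the evolution equation of
Ref.~\cite{BN}, Eq.~(10). For our four partons, with the two-loop term kept only
in the coefficient of the logarithm and an overall phase dropped, it reads
\begin{align}
\frac{d\M}{d\ln\mu}&=\Big[\frac{2C_a\ah}{\pi}\ln\frac Q\mu-\frac{B_a\as}{\pi}
+\frac{\as}{\pi}\Gamma_H\Big]\M,\label{RG}\\
\Gamma_H&=\sum_{I=3,4}\sum_{j=1,2}\T_I\!\cdot\!\T_j\ln\frac{mQ}{2p_I\!\cdot\!p_j}
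-\T_3\!\cdot\!\T_4\,\frac{1+v^2}{2v}\Big(\ln\frac{1+v}{1-v}-i\pi\Big)
+\frac{i\pi}{2}\T_s^2-C_F .\nonumber
\end{align}
We used $\sum_{I,j}\T_I\cdot\T_j=-\T_s^2$ and $2\T_1\cdot\T_2=\T_s^2-2C_a$. For
$z>1/2$ the logarithm in the sum equals $\ln(m/m_T)-\Delta y/2$ for the pairs
$(3,1),(4,2)$ and $\ln(m/m_T)+\Delta y/2$ for $(3,2),(4,1)$. Colour conservation
gives $\T_1\cdot\T_3=\T_2\cdot\T_4$ and $\T_2\cdot\T_3=\T_1\cdot\T_4$. The sum is
therefore $\T_s^2\ln(m_T/m)+(2\T_2\cdot\T_3+\T_s^2/2)\Delta y$. With
$\T_t^2=C_a+C_F+2\T_2\cdot\T_3$ and $\T_3\cdot\T_4=\T_s^2/2-C_F$ we find
\begin{equation}
\Gamma_H=\Gamma_0+(\T_t^2-C_a)\,\Delta y ,
\end{equation}
and the case $z<1/2$ follows by exchanging 3 and 4. The operator $\Gamma_0$ stays
bounded in both limits. As a check, the Hermitian part of $\Gamma_H$ tends to
$-\T_s^2/2$ for $v\to0$, which is the known octet term \cite{BCMN}. The first two
terms of Eq.~(\ref{RG}), integrated from $m_T$ down to $\mu_s$, give the factor
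$S$ in the squared amplitude.

\subsubsection{One real emission}

Consider a soft gluon with transverse momentum $\kappa$ and rapidity $y$ relative
to the pair. The azimuthal average of the squared eikonal current gives the
emission probability
\begin{equation}
\frac{\as}{\pi}\frac{d\kappa^2}{\kappa^2}\,dy\,[C_a+w(y)].
\end{equation}
The operator $w$ has no collinear singularity and falls exponentially outside the
interval $|y|<\Delta y/2$. Well inside this interval the four lines act as two,
with charges $\pm\T_t$, so that $w=\T_t^2-C_a$. By the cancellation of infrared
poles, $\int w\,dy$ is the Hermitian part of $\Gamma_H$.

The gluon raises the parton momentum fractions to $x_{1,2}(1+\kappa e^{\pm y}/Q)$.
Define
\begin{equation}
\kappa_v(y)=Q\min(\eps_1e^{-y},\,\eps_2e^{y}).
\end{equation}
By Eq.~(\ref{H}) the product of the densities changes by a relative
$O(\kappa/\kappa_v)$, and it vanishes for $\kappa>\kappa_v/x_{\min}$. The function
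$\kappa_v$ reaches its maximum $\mu_s$ at $y=y_X$.

For the $C_a$ term we choose $\mu_F=\mu_s$ and split the rapidity integral at
$y_X$. For $y>y_X$, neglecting the shift of $x_2$ makes an error
$O(\kappa/\mu_s)$ after integration over $y$. What remains, with the full
splitting function at large $y$, is the real DGLAP kernel for parton 1, cut at
$1-\zeta\simeq\kappa/\mu_1$. The side $y<y_X$ gives the same for parton 2. For
$\kappa<\mu_s$ these terms cancel against the virtual correction and the collinear
counterterms, up to a remainder $O(\kappa/\mu_s)$ as in Eq.~(\ref{bounds}). Real
emission above $\mu_s$ covers a bounded logarithmic region. The only logarithms
left from this term are those in $S$ and in $f(x_i,\mu_s)$.

For the $w$ term, real and virtual parts cancel below $\kappa_v(y)$ and leave
\begin{equation}\label{wide}
-\frac{\as}{\pi}\int dy\;w(y)\,\ln\frac{m_T^2}{\kappa_v^2(y)} .
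\end{equation}
In limit (A) we may replace $\kappa_v(y)$ by $\kappa_-$, since
$|\ln(\kappa_v/\kappa_-)|\le|y|+C$ and $w$ falls exponentially. In limit (B) the
double logarithm comes from the interval $|y|<\Delta y/2$, and the length of its
part with $\kappa_v(y)<\kappa$ is exactly $Y(\kappa)$. Thus Eq.~(\ref{wide}) is the
first-order term of $|\U\M_0|^2$, up to constants in (A) and single logarithms in
(B).

\subsubsection{Higher orders}

Beyond one loop we rely on standard soft-collinear factorization. In limit (A)
with $\eps_1\sim\eps_2\ll1$, the cross section is a hard function times a
Wilson-line soft function, convoluted with the densities \cite{KS,Ahrens}. The
soft function has the single scale $\mu_s\sim\kappa_-$. It contains no logarithm
at $\mu_F=\mu_s$, and the solution of Eq.~(\ref{RG}) gives Eq.~(\ref{ref}).

For $\eps_2\ll\eps_1$ the radiation splits into two regions,
\begin{equation}
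(k^+,k^-,\kappa)\sim(Q\eps_1,\,Q\eps_2,\,\mu_s)\qquad\text{and}\qquad
(k^+,k^-,\kappa)\sim Q\eps_2\,(1,1,1).
\end{equation}
The first is collimated along beam 1. It resolves only parton 1 and the summed
colour of the other three. It is therefore described by the same function as in
colour-singlet production, namely the beam function of Ref.~\cite{LMT}, Eq.~(9).
That function is proportional to the unit matrix in colour and has the single
scale $\mu_s$. Its evolution, together with that of the target density, cancels
the first two terms of Eq.~(\ref{RG}). The second region sees all four Wilson
lines, is constrained only in $k^-$, and has the single scale
$Q\eps_2\sim\kappa_-$. Since $W$ is independent of $\mu$, its evolution must
cancel $\Gamma_H$. Evaluating each factor at its own scale again gives
Eq.~(\ref{ref}). In limit (A) we thus have $W=W_{\rm ref}[1+O(\as)]$, which is
next-to-leading logarithmic (NLL) accuracy.

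In limit (B) the $q\bar q$ channel is power suppressed and gluon fusion proceeds
by quark exchange. Up to $O(1-z)$, $\M_0$ is then an eigenvector of $\T_t^2$ with
eigenvalue $C_F$. Because the quark Reggeizes, the hard function at $\mu=m_T$ has
only one power of $\Delta y$ per loop \cite{FS}. Radiation with $\kappa\ll m_T$
remains eikonal \cite{Gribov}, and the measurement is additive in the emitted
momenta. The one-gluon term with coupling $\as(\kappa)$ therefore exponentiates,
with corrections $O(\as^2L^2)$ \cite{exp}. The double logarithms involve only
$C_A$ and $\T_t^2$. A single insertion of a single-logarithmic operator is
therefore evaluated in the eigenvector $\M_0$ and factors out. Hence
\begin{equation}\label{refB}
W=W_{\rm ref}\,[1+\as L\,d_B+O(\as)],
\end{equation}
where the bounded coefficient $d_B$ is determined at one loop.

One qualification is needed. When $\eps_1$ and $\eps_2$ are of different orders,
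Glauber phases can spoil the separation of collinear from wide-angle radiation
\cite{CVL}. Terms with one phase cancel, because the Born colour matrix is real.
The first effect needs a collinear emission, two phases and a wide-angle veto. It
is at most $\as^4L^5$ in (A) and $\as^4L^6$ in (B). We do not resum these terms,
and the NLL statement for $\eps_1\not\sim\eps_2$ is made with them omitted. They
lie below the third tower in (A) and below the second in (B).

\subsubsection{The leading logarithms}

Let $W_0$ be the gluon-fusion Born cross section with $\mu_F=m_T$. In limit (A),
Eq.~(\ref{DL}) gives $\ln S=-\frac a2(\ell_1+\ell_2)^2$, and the two densities give
$a(\ell_1+\ell_2)^2$. Therefore
\begin{equation}\label{LLA}
\ln(W/W_0)=\frac a2\,(\ell_1+\ell_2)^2 .
\end{equation}
In limit (B) neither $S$ nor the densities contain a double logarithm. We have
$\kappa_2\simeq\eps_2m_T$ and $Y(\kappa)=\ln(\kappa/\kappa_2)+O(1)$. The Born
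factor $\langle|\M_0|^2\rangle/Q^2$ has a finite limit, so the integral at fixed
$x_F=zx_2$ is dominated by $\eps_2\sim1-z\sim\bar x$, where $\bar x=1-x_F$.
Equation (\ref{U}) then gives the leading logarithms of the spectrum,
\begin{equation}\label{LLB}
\ln\frac{d\sigma/dx_F}{d\sigma_0/dx_F}
=\frac{C_A-C_F}{\pi}\int_{\bar x^2m_T^2}^{m_T^2}\frac{d\kappa^2}{\kappa^2}\,
\as(\kappa)\ln\frac{\kappa}{\bar x\,m_T}
\;\simeq\;(C_A-C_F)\,\frac{\as}{\pi}\ln^2(1-x_F).
\end{equation}
The colour factor has a simple origin. The steep fall of the gluon density
accounts for a veto on radiation from an octet charge. Between the two quarks only
a triplet charge radiates, so the veto costs less.

\subsection{The schemes with the MRW, KMR, PB and CCFM uPDFs}

We consider gluon fusion and put
$h=\langle|\M^*|^2\rangle/\langle|\M_0|^2\rangle$. The quark mass keeps all
propagators away from their poles, and the factor $1/(k_1k_2)$ in $\M^*$
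compensates the growth of the off-shell vertex. Thus $h$ is bounded, and gauge
invariance gives $|h-1|\le C(k_1+k_2)/m_T$. This remains uniform in limit (B),
where $\M^*$ and $\M_0$ both grow as $Q/m_T$.

We first give an obstruction which does not refer to an evolution equation. At
fixed $Q$ and $z$, and hence at different $s$, form the ratio
\begin{equation}
X=\frac{W(x_1,x_2)\,W(x_1',x_2')}{W(x_1,x_2')\,W(x_1',x_2)} .
\end{equation}
By Eq.~(\ref{LLA}), QCD gives $\ln X=a(\ell_1-\ell_1')(\ell_2-\ell_2')$. Now take
Eq.~(\ref{std}) with a scale that depends only on $Q$, $z$ and $m$. Let $\F$ be
any non-negative uPDF with integral $G(x)$, of which at least a fixed fraction
comes from the region of small $k$ where $h\ge1/2$. Then $W_{\rm std}$ lies between
two constant multiples of $G(x_1)G(x_2)$, and $\ln X$ is bounded. The term
$a\ell_1\ell_2$ cannot be produced. This covers CCFM densities with their usual
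scale $\mu=Q$, unless they are dominated by their hard tail.

The same is seen at fixed order, where positivity is not needed and $\mu$ may
depend on the transverse momenta. At relative order $\as$ only one of the two
uPDFs differs from $\delta(k^2)f$. The correction is then a function of $x_1$ plus
a function of $x_2$, and $\ln X$ vanishes identically.

For the MRW and KMR uPDFs with $\mu\sim m_T$, Eqs.~(\ref{lemma}) and (\ref{DL})
give $\ln(W_{\rm std}/W_0)=a(\ell_1^2+\ell_2^2)$. This exceeds Eq.~(\ref{LLA}) by
$\frac a2(\ell_1-\ell_2)^2$. These uPDFs thus contain the leading threshold
logarithms for $x_1=x_2$, but twice the correct exponent when only $x_2\to1$. For
a non-negative and exactly normalized uPDF, such as the PB one, the bound on $h$
gives $W_{\rm std}\le CW_0$, and there is no enhancement at all.

In the $2\to2+3+4$ scheme the $2\to3$ term enters at relative order $\as$ with
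collinear incoming partons, so the cuts of Ref.~\cite{MS} on their transverse
momenta do not act. The regulator $p_T^4/(p_{T0}^2+p_T^2)^2$ restricts the gluon to
$p_{T0}<\kappa<\kappa_v(y)$, and no virtual term accompanies it. In limit (A),
for $p_{T0}<\mu_s$, it adds
\begin{equation}
a\int_{p_{T0}^2}^{\mu_s^2}\frac{d\kappa^2}{\kappa^2}\;2\ln\frac{\mu_s}{\kappa}
=2a\ln^2\frac{\mu_s}{p_{T0}} .
\end{equation}
At this accuracy the difference between the KMR and MRW predictions of
Ref.~\cite{Maciula} comes from the regulator and not from the uPDF. Table
\ref{tab} collects the results.

\begin{table}[h]
\caption{Double logarithms of $W/W_0$ at relative order $\as$ in gluon fusion, in
units of $\as/\pi$. The earlier schemes are taken with $\mu\sim m_T$. In limit (A)
the $2\to3$ term adds $2C_A\ln^2(\mu_s/p_{T0})$ to the last two rows.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & limit (A) & limit (B)\\ \hline
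QCD and the new scheme & $\frac12C_A(\ell_1+\ell_2)^2$ & $(C_A-C_F)\,\ell_2^2$\\
$2\to2$ with MRW or KMR & $C_A(\ell_1^2+\ell_2^2)$ & $C_A\,\ell_2^2$\\
$2\to2$ with PB & no enhancement & no enhancement
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The scheme with two scales}

The scales (\ref{scales}) satisfy
\begin{equation}
\eps_1\mu_1=\eps_2\mu_2=\mu_s ,
\end{equation}
so Eq.~(\ref{lemma}) applies to both uPDFs with the same $k_s=\mu_s$. Put
$h=\langle|\U\M^*|^2\rangle/\langle|\U\M_0|^2\rangle$. The matrix $\U$ does not
depend on $k_i$. It and its inverse are bounded in both limits, because its
exponent is $O(\as L)$ in (A) and $O(\as L^2)$ in (B). The uPDFs restrict $k_i$ to
$k_i\le\mu_s/x_{\min}$, and $\mu_s\le Cm_T$. Hence
$|h-1|\le C(k_1+k_2)/\mu_s$, in the $q\bar q$ channel as well. Applying
Eq.~(\ref{lemma}) to both integrals gives
\begin{equation}
W_{\rm new}=\frac{R\,\langle|\U\M_0|^2\rangle}{16\pi Q^2}\,
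T_a(\mu_s,\mu_1)f_a(x_1,\mu_s)\;T_b(\mu_s,\mu_2)f_b(x_2,\mu_s)\,[1+O(\as)].
\end{equation}
By Eq.~(\ref{R}) the two Sudakov factors cancel, and we arrive at
\begin{equation}\label{main}
\boxed{\,W_{\rm new}=W_{\rm ref}\,[1+O(\as)]\,}
\end{equation}
in both limits, with running coupling and full colour.

The boundary $y_X$ is singled out by the calculation. Take instead
$\mu_{1,2}=Qe^{\mp y_0}$ in limit (A), with $|y_0|\le(\ell_1+\ell_2)/2$. Equation
(\ref{DL}) gives $\ln R=2ay_0^2$, and the two uPDFs give
$a(\ell_1^2+\ell_2^2)+2ay_0(\ell_1-\ell_2)$. The sum is
\begin{equation}
\frac a2(\ell_1+\ell_2)^2+2a\,(y_0-y_X)^2 .
\end{equation}
Each uPDF ignores the momentum which its emissions take from the other hadron. Any
misplaced boundary therefore overestimates the cross section, and QCD is recovered
at the minimum. The standard choice is $y_0=0$.

\subsection{Matching to the next-to-leading order collinear approach}

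We now add the complete $O(\as^3)$ cross section \cite{NLO}, taken at
$\mu_R=\mu_F=m_T$. To avoid double counting we need the expansion of
Eq.~(\ref{new}). The first-order terms of $R$ and $\U$ are their exponents at fixed
coupling. For a uPDF and an azimuthally averaged test function $h$ we find
\begin{align}\label{exp}
\int dk^2\,\F_a\,h={}&h(0)\Big\{f_a+\frac{\as}{2\pi}
\Big[\ln\frac{\mu^2}{\mu_F^2}\,(P\otimes f)_a+c_a\Big]\Big\}\nonumber\\
&+\frac{\as}{2\pi}\int_0^\infty\frac{dk^2}{k^2}\,[h(k)-h(0)]
\sum_b\int_0^{1-\Delta(k)}d\zeta\,P_{ab}(\zeta)f_b(x/\zeta)+O(\as^2),\\
c_a={}&2\sum_b\int_0^1d\zeta\,\ln\frac{1-\zeta}{\zeta}
\Big[P_{ab}(\zeta)f_b(x/\zeta)-\theta(\zeta-\tfrac12)\,\zeta P_{ba}(\zeta)f_a(x)\Big].
\end{align}
All densities are at $\mu_F$, and $P\otimes f$ is the regularized DGLAP
convolution. To obtain $c_a$, integrate Eq.~(\ref{id}) up to $k=\mu$, add the
region $k>\mu$, and interchange the integrations. The boundary $\zeta=1-\Delta$ is
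$k=\mu(1-\zeta)/\zeta$. The $\rho$ term then gives the part $\zeta>1/2$ of $c_a$,
and the region $k>\mu$ gives the part $\zeta<1/2$. All integrals converge.

Let $W^{(1)}$ denote the $O(\as^3)$ terms. In both calculations we assign them to
the Born channel which has the same parton in the hadron with the larger $x$. For
each channel we define
\begin{equation}
\delta(x_1,x_2,z)=\big(W^{(1)}_{\rm NLO}-W^{(1)}_{\rm new}\big)/W_0 ,
\end{equation}
where $W_0$ is now the Born term of that channel. For an infrared-safe observable
$O$, let $\sigma_{\rm new}[O]$ be the integral of Eq.~(\ref{new}) with $O$
evaluated on the off-shell kinematics. Our final prediction is
\begin{equation}\label{final}
\sigma[O]=\sigma_{\rm new}[(1+\delta)O]
+\Big\{\sigma_{\rm NLO}[O]-\sigma_{\rm new}[(1+\delta)O]\big|_{\text{through }\as^3}\Big\}.
\end{equation}
This combines subtractive matching \cite{LNO} with a projection onto Born
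variables, an idea taken from Ref.~\cite{P2B}. Its expansion through $\as^3$ is
$\sigma_{\rm NLO}[O]$, and it contains no $p_{T0}$. By the definition of $\delta$
the braces vanish when $O$ depends only on $x_1,x_2,z$. Unlike Eq.~(\ref{new}),
the matching terms need not be positive.

It remains to count the towers, for which we keep $\as L^2$ bounded. In limit (A),
\begin{equation}
W=W_{\rm ref}[1+\as d+O(\as^2L)],\qquad
W_{\rm new}=W_{\rm ref}[1+\as d_{\rm new}+O(\as^2L)],
\end{equation}
with bounded $d$ and $d_{\rm new}$ evaluated at the scale $m_T$. Indeed, the
$O(\as)$ remainders are the one-loop constants of Sec.~\ref{sec:qcd} and the
integrals of Sec.~\ref{sec:lemma}, which converge at $k\sim\mu_s$. They change by a
relative $O(\as L)$ when the coupling and the ratios of densities in them are moved
to $m_T$, and when $\U$ and $\phi(k)/\phi(k_s)$ are set to 1. The omitted two-loop
anomalous dimensions and the Glauber terms are also $O(\as^2L)$. Comparing first
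orders gives $\delta=\as(d-d_{\rm new})$. In limit (B), Eqs.~(\ref{refB}) and
(\ref{main}) give $\delta=\as Ld_B+O(\as)$ in the same way. Therefore
\begin{equation}
\frac{(1+\delta)\,W_{\rm new}}{W}=
\begin{cases}1+O(\as^2L)&\text{in limit (A)},\\ 1+O(\as)&\text{in limit (B)}.\end{cases}
\end{equation}
The three highest towers are reproduced in (A) and the two highest in (B).

The result for (B) carries over to the double-differential distribution in rapidity
and transverse momentum. The fraction $x_F$ is an exact function of $x_2$ and $z$,
and $m_{T3}=m_T+O(k_1+k_2)$. A smooth weight in $m_{T3}$ can therefore be absorbed
in $h$. In QCD the recoil likewise matters only for emissions with
$\kappa\sim m_T$, which by Sec.~\ref{sec:qcd} carry no logarithm. Both effects are
$O(\as)$.

\section{Conclusions}

We have analysed $k_T$-factorization for open charm at large target momentum
fraction. None of the schemes used so far for the LHCb fixed-target data
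reproduces the leading logarithms there. The leading-order scheme lacks the term
$\ln(1-x_1)\ln(1-x_2)$, and the $2\to2+3+4$ scheme has an uncancelled double
logarithm of its regulator.

Equations (\ref{new}) and (\ref{final}) remove both problems. They give NLO
accuracy for the charm spectra, three towers of logarithms for the pair cross
section at large $x_1$ or $x_2$, and two towers at the backward edge. They need
only the MRW uPDFs, the $2\to2$ off-shell amplitudes and a collinear NLO
calculation. The enhancement (\ref{LLB}) acts on the perturbative background in the
region where intrinsic charm is sought. Its colour factor is $5/3$, whereas the
standard MRW calculation has $3$ and the PB one has no enhancement.

These are statements about the perturbative series. In the symmetric threshold
limit collinear calculations of higher logarithmic order exist \cite{Ahrens}, and
we do not improve on them. For most of the present $D^0$ sample the logarithms are
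small, and the gain there is the NLO accuracy and the removal of $p_{T0}$. They
become relevant towards the edge of phase space: a charm quark with $y=-2.5$ and
$p_T=5$ GeV has $x_F\simeq0.73$ at $\sqrt s=86.6$ GeV. Very close to the edge
$\kappa_-$ falls below 1 GeV and power corrections take over. Whether the new
scheme describes the data better has to be decided by a numerical study.

\end{document}
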